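\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem*{maina}{Main Theorem 1}
\newtheorem*{mainb}{Main Theorem 2}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ydh}{{}^{H}_{H}\mathcal{YD}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\tz}{\widetilde{z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title[Hopf algebras over affine racks]{Pointed and copointed Hopf algebras over affine racks: a short proof}
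\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia Iglesias and Vay classified the finite-dimensional pointed Hopf algebras attached to four affine racks with cocycle $-1$, and the copointed ones attached to six. They showed that all are cocycle deformations of their associated graded Hopf algebras. Starting from the same presentations of the Nichols algebras, we prove these results by one argument, with no computer calculation. We also correct two points in the statement of the classification.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\ku$ of characteristic zero and a finite group $G$. A Hopf algebra is pointed over $G$ if its coradical is $H=\ku G$, and copointed if its coradical is a Hopf subalgebra $H=\ku^G$. The Lifting Method \cite{AS2} sorts such Hopf algebras $U$ by their infinitesimal braiding $V\in\ydh$. Once the Nichols algebra $\B(V)$ is known, two tasks remain. One must show that $U$ is a \emph{lifting} of $\B(V)$, that is, $\gr U\simeq\B(V)\#H$, and one must find all liftings.

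We consider the affine racks $X=\Aff(\F_q,N)$ with constant cocycle $-1$, where
\begin{equation}\label{eq:list}
(q,N)\in\{(3,2),\ (4,\omega),\ (5,2),\ (5,3),\ (7,3),\ (7,5)\}
\end{equation}
and $\omega^2+\omega+1=0$. Their Nichols algebras were found in \cite{MS,FK,G1,AG1,G2}. By \cite{AHV}, no other simple affine rack supports a finite-dimensional Nichols algebra. For $q=3$, the pointed liftings were determined in \cite{AG2}, and the copointed liftings over $\mathbb S_3$ in \cite{AV}. The general results are due to Garc\'ia Iglesias and Vay \cite{GV}.

\begin{maina}
Let $q\in\{3,4,5\}$ and let $V$ come from a principal YD-realization of $(X,-1)$ over $G$. Theorem \ref{thm:pointed} lists, up to isomorphism, the finite-dimensional pointed Hopf algebras over $\ku G$ with infinitesimal braiding $V$. Each is a cocycle deformation of $\B(V)\#\ku G$.
\end{maina}

\begin{mainb}
Let $q\in\{3,4,5,7\}$ and let $V$ come from a principal YD-realization of $(X,-1)$ over $G$. Theorems \ref{thm:cop3} and \ref{thm:cop} list, up to isomorphism, the finite-dimensional copointed Hopf algebras over $\ku^G$ with infinitesimal braiding $V$. Each is a cocycle deformation of $\B(V)\#\ku^G$.
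\end{mainb}

The algebra $\B(V)$ has quadratic relations and, if $q>3$, one more relation $z$. As in \cite{GV}, which follows \cite{AAGMV}, we deform first the former and then the latter. In \cite{GV} a computer is used at three points, which we treat as follows.
\begin{enumerate}
\item \emph{The centrality of $z$ and the action of $G$ on it.} The element $z$ commutes with one generator, by at most three uses of the braid relation. The coproduct then gives the rest (Lemma \ref{lem:z}).
\item \emph{The deformed quadratic algebras are nonzero.} They have representations by $2\times2$ matrices (Lemma \ref{lem:matrices}).
\item \emph{The deformation of $z$.} Its existence and properties need no calculation (Lemma \ref{lem:w}). Closed formulas then follow by hand (Propositions \ref{pro:five} and \ref{pro:four}).
\end{enumerate}
The general theory of coinvariant subalgebras and adapted stratifications is replaced by Lemma \ref{lem:galois}, and the pointed and copointed cases are handled together. We quote only the general facts (P1)--(P3) below and the presentations of the Nichols algebras (Theorem \ref{thm:nichols}). These presentations, some of which were found by machine, are also the starting point of \cite{GV}.

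The closest later work known to us is by Heckenberger and Vendramin \cite{HV}. They study the PBW deformations of the algebras $\B(V)$ for $q=3,4$ through Clifford algebras and Ore extensions. We take from them the two-dimensional representation for $q=3$ and, for $q=4$, the element $y$ whose cube is the last relation.

Our statements differ from those of \cite{GV} at two points. The last pointed parameter scales with a different weight from the other two (Remark \ref{rem:pointed}), and a character is missing in \cite{GV} from the copointed relations for $q=3$ (Remark \ref{rem:cop}).

Section \ref{sec:pre} contains the general facts, and Section \ref{sec:nichols} what we need about the Nichols algebras. The common argument is in Section \ref{sec:lifting}. Sections \ref{sec:pointed} and \ref{sec:copointed} make it explicit in the two cases.

\section{Preliminaries}\label{sec:pre}

Let $H$ be $\ku G$ or $\ku^G$. Its normalized integral $\int:H\to\ku$ is given by $\int h=\delta_{h,e}$, respectively $\int\delta_h=1/|G|$. It is invariant under the adjoint action and under Hopf automorphisms.

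For $V\in\ydh$ we write $\Psi$ for the braiding and put $\mT=T(V)\#H$, with antipode $\Ss$. Quotients of $\mT$ carry the adjoint action of $H$ and the filtration by degree in $V$. ``Lower terms'' refers to this filtration. A linear map $f$ from a left $H$-comodule $M$ to a Hopf quotient of $\mT$ is \emph{skew-primitive} if
\[
\Delta f(m)=f(m)\ot1+m_{(-1)}\ot f(m_{(0)}),\qquad m\in M.
\]
In that case $f(M)$ generates a Hopf ideal. We use the following standard facts.
\begin{itemize}
\item[(P1)] The ideal of $\B(V)$ is the sum of the kernels of the quantum symmetrizers, and $\B(V)\#H$ is coradically graded. An element of $\B(V)$ whose coproduct has no component in $\B(V)\ot V$ is a scalar. A finite-dimensional connected graded Hopf algebra in $\ydh$ has all its primitives in degree one if and only if its dual is generated in degree one. See \cite{AS2} and \cite[Lemma 5.5]{AS1}.
\item[(P2)] For a lifting $U$ of $\B(V)$ there is a Hopf epimorphism $\phi:\mT\to U$ which is the identity on $H$ and identifies $H\oplus VH$ with the term $U_{[1]}$ of the coradical filtration \cite[Proposition 2.4]{AV}.
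\item[(P3)] If $\dim\mH<\infty$ and an $(L,\mH)$-biGalois object exists, then $L$ is a cocycle deformation of $\mH$. Indeed, the object is cleft \cite{KC}, so \cite[Theorem 3.9]{S} applies.
\end{itemize}

\subsection{Galois objects}
Let $L,\mH$ be Hopf quotients of $\mT$ and let $A\ne0$ be an algebra quotient. We call $(L,A,\mH)$ a \emph{Galois triple} if $\Delta$ induces coactions $\delta:A\to L\ot A$ and $\rho:A\to A\ot\mH$ that make $A$ biGalois. This means that the canonical maps
\[
a\ot b\mapsto(a\ot1)\rho(b)\in A\ot\mH,\qquad a\ot b\mapsto\delta(a)(1\ot b)\in L\ot A
\]
are bijective. Then $\rho(a)=a\ot1$ implies $1\ot a=a\ot1$, so the coinvariants of $A$ are the scalars. The triple $(\mT,\mT,\mT)$ is Galois. The next lemma is a form of results of G\"unther \cite{Gu} and Masuoka \cite{M}.

\begin{lem}\label{lem:galois}
Let $(L,A,\mH)$ be a Galois triple and $M$ a left $H$-comodule. Let $f':M\to L$ and $f'':M\to\mH$ be skew-primitive, and let $f:M\to A$ be a linear map with
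\begin{align*}
\delta f(m)&=f'(m)\ot1+m_{(-1)}\ot f(m_{(0)}),\\
\rho f(m)&=f(m)\ot1+m_{(-1)}\ot f''(m_{(0)}).
\end{align*}
If $\bar A=A/\langle f(M)\rangle$ is nonzero, then $(L/\langle f'(M)\rangle,\bar A,\mH/\langle f''(M)\rangle)$ is a Galois triple.
\end{lem}

\begin{proof}
The coactions descend by the two formulas. For $\mT$ itself, the canonical maps have inverses $a\ot y\mapsto a\Ss(y_{(1)})\ot y_{(2)}$ and $y\ot a\mapsto y_{(1)}\ot\Ss(y_{(2)})a$. So for a triple of quotients they are bijective exactly when the algebra maps
\[
\kappa=(\Ss\ot\id)\Delta:\mT\to A^{\mathrm{op}}\ot A,\qquad
\kappa'=(\id\ot\Ss)\Delta:\mT\to A\ot A^{\mathrm{op}}
\]
factor through $\mH$ and $L$ respectively. In $A\ot A$ we have
\begin{align*}
\kappa f''(m)&=\Ss(m_{(-1)})\ot f(m_{(0)})-\Ss(m_{(-1)})f(m_{(0)})\ot1,\\
\kappa' f'(m)&=f(m)\ot1-m_{(-2)}\ot\Ss(m_{(-1)})f(m_{(0)}),
\end{align*}
as one sees by applying the canonical maps. Both vanish in $\bar A\ot\bar A$.
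\end{proof}

\section{Nichols algebras attached to affine racks}\label{sec:nichols}

\subsection{Racks and realizations}
Let $(q,N)$ be as in \eqref{eq:list}. The rack $X$ is $\F_q$ with $i\rhd j=(1-N)i+Nj$. A \emph{principal YD-realization} of $(X,-1)$ consists of an action of $G$ on $X$, elements $g_i\in G$ and maps $\chi_i:G\to\ku^*$ such that, for $h,h'\in G$,
\[
g_{h\cdot i}=hg_ih^{-1},\quad g_i\cdot j=i\rhd j,\quad
\chi_i(hh')=\chi_{h'\cdot i}(h)\chi_i(h'),\quad\chi_i(g_j)=-1.
\]
The $g_i$ are distinct, and $G$ acts by rack automorphisms.

Let $K$ be the subgroup generated by the $g_i$. Since $N$ generates $\F_q^*$, the group $K$ induces all affine bijections of $\F_q$, so it is doubly transitive. A rack automorphism fixing $0$ and $1$ commutes with $j\mapsto 0\rhd j=Nj$ and is therefore trivial. Hence \emph{every rack automorphism of $X$ is induced by an element of $K$}.

Evaluating $\chi_i$ on $hg_j=g_{h\cdot j}h$ gives $\chi_{j\rhd i}=\chi_i$. So all the $\chi_i$ equal one character $\chi$. The action on $X$ also shows that
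\begin{equation}\label{eq:gigj}
g_ig_j=e\quad\Longrightarrow\quad q=3\text{ and }i=j.
\end{equation}

The module $V\in\ydh$ has basis $(x_i)_{i\in X}$. Its action and coaction are
\begin{align*}
h\cdot x_i&=\chi(h)x_{h\cdot i},&x_i&\mapsto g_i\ot x_i&&(H=\ku G),\\
\delta_h\cdot x_i&=\delta_{h,g_i^{-1}}\,x_i,&x_i&\mapsto\textstyle\sum_h\chi(h)^{-1}\delta_h\ot x_{h^{-1}\cdot i}&&(H=\ku^G).
\end{align*}
In both cases $V$ is $G$-graded: $x_i$ has \emph{weight} $g_i$, respectively $g_i^{-1}$. The braiding sends $x_i\ot x_j$ to $-x_{i\rhd j}\ot x_i$, respectively $-x_j\ot x_{j\rhd i}$. These two braidings are exchanged by \emph{reversal}, the anti-automorphism of $T(V)$ that fixes $V$.

\subsection{The presentations}
Put $Q=\ker(1+\Psi)\subset V\ot V$. Its elements are primitive, so $R=T(V)/\langle Q\rangle$ is a graded Hopf algebra in $\ydh$. In the pointed case, $Q$ has a basis formed by the sums of the monomials $x_ix_j$ over the orbits of $(i,j)\mapsto(i\rhd j,i)$. These sums are the $x_i^2$ and, for $i\neq j$,
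\[
r_{ij}=\begin{cases}
x_ix_j+x_kx_i+x_jx_k,&q\ne5,\\
x_ix_j+x_kx_i+x_lx_k+x_jx_l,&q=5,
\end{cases}
\]
where $k=i\rhd j$ and $l=k\rhd i$. For $q\ne5$ we have in $T(V)$
\begin{equation}\label{eq:braid}
x_jr_{ij}-r_{ij}x_i=x_jx_ix_j-x_ix_jx_i+x_j^2x_k-x_kx_i^2.
\end{equation}
Thus for $q\ne5$ any two generators of $R$ satisfy the braid relation.

\begin{theorem}[\cite{MS,FK,G1,AG1,G2}]\label{thm:nichols}
Let $H=\ku G$. Then $\B(V)$ is finite-dimensional. If $q=3$, then $\B(V)=R$. If $(q,N)$ is $(4,\omega)$, $(5,2)$ or $(7,3)$, then $\B(V)=R/\langle z\rangle$ for the nonzero element
\[
z=\begin{cases}
(ab)^2+(ba)^2,&q=5,\\
(abc)^2+(bca)^2+(cab)^2,&q=4,7,
\end{cases}
\]
of $R$. Here $(a,b)=(x_0,x_1)$ for $q=5$, while $(a,b,c)$ is $(x_\omega,x_1,x_0)$ for $q=4$ and $(x_2,x_1,x_0)$ for $q=7$.
\end{theorem}

Reversal exchanges the quantum symmetrizers of the pointed and copointed braidings. Moreover, the inverse of the copointed braiding of $X$ is the pointed braiding of the dual rack $\Aff(\F_q,N^{-1})$. Inverting a braiding does not change the Nichols ideal, because it multiplies each symmetrizer by the inverse of the half twist. So reversal gives the presentations for $(5,3)$ and $(7,5)$, and then for all copointed cases. We define $z$ accordingly in these cases.

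Put $\ell=\deg z\in\{4,6\}$. All statements about $z$ are to be omitted when $q=3$.

\subsection{The top degree relation}
Let $g_z\in G$ be the weight of any one of the words of the pointed element $z$. Define a group-like $t\in H$ and a character $\xi$ of $H$ by
\[
(t,\xi)=(g_z,\chi^\ell)\ \text{ if }H=\ku G,\qquad
(t,\xi)=(\chi^{-\ell},\text{evaluation at }g_z^{-1})\ \text{ if }H=\ku^G.
\]

\begin{lem}\label{lem:z}
The element $z$ is central in $R$ and is fixed by the automorphisms $x_i\mapsto x_{k\cdot i}$, $k\in K$. The element $t$ is central in $\mT$. In $R\#H$ we have $\Delta(z)=z\ot1+t\ot z$ and $h\cdot z=\xi(h)z$ for $h\in H$.
\end{lem}

\begin{proof}
Let $H=\ku G$. The map $R\to\B(V)$ is bijective below degree $\ell$ and has kernel $\ku z$ in degree $\ell$. So $z$ is primitive and $\ku z$ is a Yetter--Drinfeld submodule. Hence $G$ acts on $z$ by a character $\xi'$, and $z$ has a central weight. The words of $z$ have conjugate weights, so they all have this weight, which is $t$. Being central, $t$ acts trivially on $X$, and $\chi(t)=(-1)^\ell=1$. Thus $t$ is central in $\mT$.

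Next, $z$ commutes with the generator $a$. For $q=5$ we have $az=ababa=za$. For $q=4,7$ we have $az-za=acabcab-cabcaba$, and the braid relations give
\[
(aca)bcab=ca(cbc)ab=cabc(bab)=cabcaba.
\]
Write $a=x_i$. Then
\[
0=[\Delta(a),\Delta(z)]=[a\ot1+g_i\ot a,\ z\ot1+t\ot z]=(\xi'(g_i)-1)\,zg_i\ot a.
\]
So $\xi'(g_i)=1$. The $g_j$ are conjugate, hence $K$ fixes $z$, and by transitivity $z$ commutes with every $x_j$. Given $h\in G$, choose $k\in K$ acting on $X$ as $h$ does. Then $k^{-1}h$ acts on $V$ by the scalar $\pm\chi(h)$, so $\xi'(h)=\chi(h)^\ell$.

The copointed case follows by reversal. Indeed, the copointed weight of a reversed word is the inverse of its pointed weight, and the coaction is $y\mapsto\sum_h\delta_h\ot h^{-1}\cdot y$ for the action of $G$ on $T(V)$ just used.
\end{proof}

Let $r\ne0$ be a homogeneous primitive element of a graded Hopf algebra in $\ydh$. Then
\begin{equation}\label{eq:nonnil}
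\Psi(r\ot r)=r\ot r\quad\Longrightarrow\quad r^n\ne0\text{ for all }n.
\end{equation}
This follows by induction, since $n\,r\ot r^{n-1}$ is a bihomogeneous component of $\Delta(r^n)$. It applies to $z\in R$, because $t$ is central.

The next proof follows \cite[Theorem 2.1]{AG2}.

\begin{pro}\label{pro:gen}
A finite-dimensional Hopf algebra $U$ with coradical $H$ and infinitesimal braiding $V$ is a lifting of $\B(V)$.
\end{pro}

\begin{proof}
Write $\gr U=D\#H$. By (P1), $D^*$ is a finite-dimensional graded Hopf quotient of $T(V^*)$, and it suffices to show that $D^*=\B(V^*)$. The module $V^*$ comes from the realization $(g_i^{-1},\chi^{-1})$ of the dual rack, which is isomorphic to a rack in \eqref{eq:list}. So we may use the notation above for $V^*$.

Each orbit sum $r\in Q$ satisfies $\Psi(r\ot r)=r\ot r$. In the pointed case this holds because $g_ig_j$ acts on $x_ix_j$ as $\Psi^2$ does, so the weight of $r$ fixes $r$. The copointed case follows by reversal. By \eqref{eq:nonnil}, $Q$ vanishes in $D^*$. Then $z$ is primitive in $D^*$ and vanishes for the same reason.
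\end{proof}

\section{Lifting via cocycle deformation}\label{sec:lifting}

From now on we exclude the pointed case with $q=7$, as the Main Theorems do. Put $\hH=R\#H$ and $\mH=\B(V)\#H$.

A \emph{parameter} is a pair $(\lambda,\mu)$, where $\lambda:Q\to\ku$ is $H$-linear and $\mu\in\ku$ is zero unless $\xi=\eps$. For $q=3$ there is no $\mu$. The parameter is \emph{normalized} if $\lambda$ vanishes on the $H$-coinvariants of $Q$, and $\mu=0$ when $t=1$. The possible $\lambda$ are as follows.
\begin{itemize}
\item Let $H=\ku G$. By double transitivity, $\lambda(x_i^2)=\lambda_1$ and $\lambda(r_{ij})=\lambda_2$ do not depend on $i,j$. They are arbitrary if $\chi^2=\eps$, and zero otherwise.
\item Let $H=\ku^G$. Then $\lambda$ is any form supported in weight $e$. By \eqref{eq:gigj}, $\lambda=0$ unless $q=3$ and $g_0^2=e$. In that case the $a_i=\lambda(x_i^2)$ are arbitrary, and $\lambda$ vanishes on the other orbit sums.
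\end{itemize}
In particular, if $q>3$ and $\lambda\neq0$, then $H=\ku G$ and $\xi=\eps$.

\subsection{Construction of the liftings}
With $r$ running over $Q$, set
\begin{gather*}
E_\lambda=T(V)/\langle r-\lambda(r)\rangle,\qquad
\hA=\mT/\langle r-\lambda(r)\rangle=E_\lambda\#H,\\
\hL=\mT/\langle\tilde r\rangle,\qquad\text{where }\tilde r=r-\lambda(r)+r_{(-1)}\lambda(r_{(0)}).
\end{gather*}
We have $E_\lambda\ne0$. This is clear for $\lambda=0$. Otherwise it is Lemma \ref{lem:matrices} or Lemma \ref{lem:clifford}, whose proofs just exhibit a representation. The maps $r\mapsto r$ and $r\mapsto\tilde r$ are skew-primitive, and
\begin{align*}
\Delta(r-\lambda(r))&=(r-\lambda(r))\ot1+r_{(-1)}\ot r_{(0)}\\
&=\tilde r\ot1+r_{(-1)}\ot(r_{(0)}-\lambda(r_{(0)})).
\end{align*}
So $(\hL,\hA,\hH)$ is a Galois triple by Lemma \ref{lem:galois}.

Choose a linear form $\tau$ on $\hA$ with $\tau|_H=\eps$, and put
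\[
\Phi=(\tau\ot\id)\rho:\hA\longrightarrow\hH.
\]
This map is $\hH$-colinear. It sends the class of a homogeneous $y\in\mT$ to $y$ plus lower terms. Hence $\gr\Phi$ is a left inverse of the natural surjection $\hH\to\gr\hA$. Therefore $\gr\hA=\hH$, and $\Phi$ is an isomorphism of filtered comodules.

\begin{lem}\label{lem:w}
There are $w\in\hA$ and $\tz\in\hL$, both equal to $z$ plus lower terms, with
\begin{equation}\label{eq:w}
\rho(w)=w\ot1+t\ot z,\qquad\delta(w)=\tz\ot1+t\ot w.
\end{equation}
Moreover $\Delta(\tz)=\tz\ot1+t\ot\tz$, the algebra $H$ acts on $w$ and $\tz$ through $\xi$, and $w$ commutes with $V$.
\end{lem}

\begin{proof}
If $\lambda=0$, take $w=\tz=z$ and use Lemma \ref{lem:z}. Otherwise $H=\ku G$ and $\xi=\eps$. The first equation holds for $\Phi^{-1}(z)$, and it determines $w$ up to an additive scalar. Take any solution $w$.

The two coactions commute, so $\delta(w)-t\ot w$ is coinvariant under $\id\ot\rho$. It therefore equals $\tz\ot1$ for some $\tz\in\hL$. Applying $\id\ot\tau$ shows that $\tz$ is $z$ plus lower terms. Coassociativity of $\delta$ gives $\Delta(\tz)$.

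For $h\in G$, the element $hwh^{-1}$ also solves the first equation, so $hwh^{-1}-w$ is a scalar. It is zero because $h$ has finite order. Thus $G$ fixes $w$, and hence $\tz$. Now Lemma \ref{lem:z} gives $\rho([x_i,w])=[x_i,w]\ot1$, so $[x_i,w]$ is a scalar. Conjugation by $g_i$ changes its sign, so it is zero.
\end{proof}

Adding a scalar to $w$ adds the same multiple of $1-t$ to $\tz$. When $\lambda\ne0$ we choose $w$ as in Propositions \ref{pro:five} and \ref{pro:four}. It is then a homogeneous polynomial of degree $\ell$ in the $x_i,\lambda_1,\lambda_2$, where $\lambda_1,\lambda_2$ have degree $2$. In this section the choice matters only for Proposition \ref{pro:iso}. Define
\[
A(\lambda,\mu)=\hA/\langle w-\mu\rangle,\qquad L(\lambda,\mu)=\hL/\langle\tz-\mu(1-t)\rangle.
\]
For $q=3$ these are just $\hA$ and $\hL$.

\begin{pro}\label{pro:exist}
For every parameter, $A(\lambda,\mu)$ is an $(L(\lambda,\mu),\mH)$-biGalois object. The Hopf algebra $L(\lambda,\mu)$ is a cocycle deformation of $\mH$ and a lifting of $\B(V)$.
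\end{pro}

\begin{proof}
The first claim is already proved for $q=3$. Let $q>3$. If $\xi\ne\eps$, then $\lambda=0$ and $\mu=0$, and all three algebras are $\mH$.

If $\xi=\eps$, then $u=w-\mu$ is central in $\hA$. Suppose that $A(\lambda,\mu)=0$. Then $u$ is invertible, and so is
\[
\rho(u)(u^{-1}\ot1)=1\ot1+tu^{-1}\ot z.
\]
The algebra $\hA\ot\hH$ is graded by its second factor, so the inverse must be a finite geometric series. Thus $z$ is nilpotent, contrary to \eqref{eq:nonnil}. Hence $A(\lambda,\mu)\ne0$. By \eqref{eq:w}, Lemma \ref{lem:galois} applies to $M=\ku z$ with $f(z)=u$, $f'(z)=\tz-\mu(1-t)$ and $f''(z)=z$.

By (P3), $L(\lambda,\mu)$ is a cocycle deformation of $\mH$, so it has the same dimension. The leading terms of its relations are the relations of $\mH$. So $\mH$ maps onto the graded Hopf algebra of the degree filtration, and this map is bijective. Since $\mH$ is coradically graded, the degree filtration is the coradical filtration.
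\end{proof}

\subsection{The shape of a lifting}
Let $U$ be a lifting of $\B(V)$, with $\phi$ as in (P2). Then
\begin{equation}\label{eq:P}
\{y\in U:\ \Delta(y)-y\ot1\in H\ot U\}=H\oplus V.
\end{equation}
Indeed, such a $y$ lies in $U_{[1]}$. If $y=h+\sum x_ih_i$ with $h,h_i\in H$, the condition says that $\Delta(h_i)=h_i\ot1$, that is, $h_i\in\ku$.

\begin{pro}\label{pro:all}
Every lifting $U$ of $\B(V)$ is isomorphic to $L(\lambda,\mu)$ for a normalized parameter.
\end{pro}

\begin{proof}
Let $M$ be $Q$ or $\ku z$, and let $f:M\to U$ be $H$-linear and skew-primitive; compare \cite[Lemma 4.8]{AAGMV}. By \eqref{eq:P}, $f(M)\subset H\oplus V$. The component $M\to V$ is a morphism in $\ydh$. It is zero, because $\chi$ is $1$ on the weights of $M$ and $-1$ on those of $V$. Applying $\id\ot\int$ to $\Delta f(m)$ now gives
\[
f(m)=\nu(m)-m_{(-1)}\nu(m_{(0)}),\qquad\text{where }\nu(m)=\textstyle\int f(m).
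\]
The form $\nu$ is $H$-linear. If $m$ is coinvariant, then $f(m)=0$ by this formula, so $\nu(m)=0$.

Taking $f=\phi|_Q$, we obtain $\lambda$ such that $\phi$ factors through $\hL$. By Lemma \ref{lem:w} we may then take $f(z)=\phi(\tz)$, and we obtain $\mu$ with $\phi(\tz)=\mu(1-t)$. The parameter is normalized, and $L(\lambda,\mu)$ maps onto $U$. Both have dimension $\dim\mH$.
\end{proof}

For $s\in\ku^*$ and $k\in K$, let $\Theta_{s,k}$ be the Hopf automorphism of $\mT$ that sends $x_i$ to $s\,x_{k\cdot i}$ and acts on $H$ by $h\mapsto khk^{-1}$, respectively $\delta_h\mapsto\delta_{khk^{-1}}$.

\begin{pro}\label{pro:iso}
For normalized parameters, $L(\lambda,\mu)\simeq L(\lambda',\mu')$ if and only if $\lambda=\lambda'\circ\Theta_{s,k}$ and $\mu=s^\ell\mu'$ for some $s\in\ku^*$ and $k\in K$.
\end{pro}

\begin{proof}
Let $\Theta$ be any Hopf automorphism of $\mT$ with $\Theta(x_i)=s\,x_{k\cdot i}$ and $\lambda=\lambda'\circ\Theta$. It carries the triple $(\hL,\hA,\hH)$ of $\lambda$ to that of $\lambda'$. It sends $z$ to $s^\ell z$, so it fixes $t$. It sends $w$ to $s^\ell w'$, by homogeneity and $K$-invariance. By \eqref{eq:w}, it sends $\tz$ to $s^\ell\tz\,'$. Taking $\Theta=\Theta_{s,k}$ proves sufficiency.

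Conversely, let $\Theta:L(\lambda,\mu)\to L(\lambda',\mu')$ be an isomorphism. It preserves $H$ and the space \eqref{eq:P}. It also permutes the lines $\ku x_i$, since they have an intrinsic description. In the copointed case they are the nonzero weight spaces of \eqref{eq:P} of weight $\neq e$. In the pointed case they are the nonzero spaces
\[
\{y:\ \Delta(y)=y\ot1+g\ot y,\ gyg^{-1}=-y\},\qquad g\in G.
\]
So $\Theta(x_i)=s_ix_{\sigma(i)}$, and $\Theta$ lifts to a Hopf automorphism of $\mT$. As it commutes with $\Psi$, the map $\sigma$ is a rack automorphism and $s_{i\rhd j}=s_j$. Hence $\Theta(x_i)=s\,x_{k\cdot i}$ for some $s$ and $k$.

In $L(\lambda,\mu)$ the elements $r\in Q$ and $\tz$ lie in $H$. Since $(\int r_{(-1)})\,r_{(0)}$ is coinvariant, normalization gives $\int r=\lambda(r)$, and likewise $\int\tz=\mu$. As $\Theta$ preserves $\int$, we get $\lambda=\lambda'\circ\Theta$. The first paragraph then gives $\mu=s^\ell\mu'$.
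\end{proof}

\section{Pointed Hopf algebras over affine racks}\label{sec:pointed}

Let $H=\ku G$ and $q\le5$. The relations of $E_\lambda$ are $x_i^2=\lambda_1$ and $r_{ij}=\lambda_2$.

\begin{lem}\label{lem:matrices}
For all $\lambda_1,\lambda_2\in\ku$ there is an algebra map $\pi:E_\lambda\to M_2(\ku)$.
\end{lem}

\begin{proof}
Let $q=3$ or $4$. Choose $\alpha,\beta$ with $(\alpha+\beta)^2=\lambda_1+\lambda_2$ and $(\alpha-\beta)^2=\lambda_2-3\lambda_1$. Then $\alpha\beta=\lambda_1$ and $\alpha^2+\alpha\beta+\beta^2=\lambda_2$. Send two of the generators to $u$ and the others to $v$, where
\[
u=\begin{pmatrix}0&\alpha\\\beta&0\end{pmatrix},\qquad
v=\begin{pmatrix}0&\beta\\\alpha&0\end{pmatrix}.
\]
We have $u^2=v^2=\lambda_1$. Both $u$ and $v$ occur among the images of any three generators, so $r_{ij}$ goes to $\lambda_1+uv+vu=\lambda_2$.

Let $q=5$. Choose $\alpha,\beta$ with $\alpha^2+\beta^2=\lambda_1$ and $4\alpha^2-\beta^2=\lambda_2$, and let $\zeta$ be a primitive fifth root of $1$. Put
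\[
\pi(x_i)=\begin{pmatrix}\alpha&\beta\zeta^i\\\beta\zeta^{-i}&-\alpha\end{pmatrix},\ \text{ so }\
\pi(x_i)\pi(x_j)=\begin{pmatrix}\alpha^2+\beta^2\zeta^{i-j}&\alpha\beta(\zeta^j-\zeta^i)\\
\alpha\beta(\zeta^{-i}-\zeta^{-j})&\alpha^2+\beta^2\zeta^{j-i}\end{pmatrix}.
\]
For $i=j$ this product is $\lambda_1$. Along an orbit with $i\ne j$ the off-diagonal entries telescope. The difference $i-j$ is multiplied by $-N$ at each step, so it runs once through $\F_5^*$. The sum is therefore $4\alpha^2-\beta^2=\lambda_2$.
\end{proof}

It remains to write down $w$ and $\tz$. We have $\rho(E_\lambda)\subset\hA\ot R$. For $f\in E_\lambda$, write the component of $\rho(f)$ in $\hA\ot V$ as $\sum_i\partial_i(f)g_i\ot x_i$. Then
\[
\partial_i(x_j)=\delta_{i,j},\qquad\partial_i(ff')=f\,\partial_i(f')+\partial_i(f)\,(g_i\cdot f').
\]

\begin{lem}\label{lem:der}
If $w\in E_\lambda$ equals $z$ plus lower terms and $\partial_i(w)=0$ for all $i$, then $\rho(w)=w\ot1+t\ot z$.
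\end{lem}

\begin{proof}
The element $\Phi(w)\in R$ is $z$ plus lower terms. By colinearity, its coproduct has no component in $\hH\ot V$. Since $R$ and $\B(V)$ agree below degree $\ell$, (P1) shows that $\Phi(w)-z$ is a scalar.
\end{proof}

\subsection{The racks $\Aff(\F_5,2)$ and $\Aff(\F_5,3)$}

\begin{pro}\label{pro:five}
For $q=5$, the equations \eqref{eq:w} hold with
\begin{align*}
w&=(x_0x_1)^2+(x_1x_0)^2-\lambda_2(x_0x_1+x_1x_0),\\
\tz&=(x_0x_1)^2+(x_1x_0)^2-\lambda_2(x_0x_1+x_1x_0)\\
&\qquad+\lambda_1\big((g_0x_1)^2+(x_1g_0)^2+(g_1x_0)^2+(x_0g_1)^2\big).
\end{align*}
\end{pro}

\begin{proof}
Let $\{i,j\}=\{0,1\}$ and write $r_{ij}=ab+ca+dc+bd$, with $a=x_i$ and $b=x_j$. Then $g_i\cdot a=-a$ and $g_i\cdot b=-c$. In $E_\lambda$ we get
\[
\partial_i(z)=b(ab+ca)-(ab+ca)c=b\,r_{ij}-r_{ij}\,c=\lambda_2(b-c)=\lambda_2\,\partial_i(ab+ba).
\]
The other three derivations kill $x_0$ and $x_1$. So Lemma \ref{lem:der} applies to $w$.

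The algebra $E_\lambda$ is graded by parity, and $1,x_0x_1,x_1x_0$ are independent because $\gr\hA=\hH$. Choose a linear form $\tau'$ on $E_\lambda$ with $\tau'(1)=1$ that kills $x_0x_1$, $x_1x_0$ and the odd part. By \eqref{eq:w},
\[
\tz=(\id\ot\tau')\delta(w)-\tau'(w)\,t.
\]
Now $\delta$ of a word is a sum over its subwords: the subword goes to the right factor, and its letters $x_i$ are replaced by $g_i$ in the left factor. The full subwords cancel $\tau'(w)t$. The empty subwords give the first line of the formula, and the subwords $x_0x_0$ and $x_1x_1$ give the second. All other subwords are killed by $\tau'$.
\end{proof}

\subsection{The rack $\Aff(\F_4,\omega)$}
Put $(a,b,c,d)=(x_\omega,x_1,x_0,x_{\omega^2})$. We use these letters also for the corresponding elements of $X$. Then $g_a$ acts on $X$ as the cycle $(b\,d\,c)$, and $g_d$ as $(a\,b\,c)$. In $E_\lambda$ we have
\begin{equation}\label{eq:four}
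ac+cb+ba=ab+bd+da=bc+cd+db=ca+ad+dc=\lambda_2.
\end{equation}
Following \cite{HV}, put $y=ab+bc+ca-\lambda_2$. With $\alpha,\beta$ as in Lemma \ref{lem:matrices}, define $Y\in M_2(\hL)$ by
\[
Y=(y+\lambda_1g_ag_b)I_2+
\begin{pmatrix}
\alpha^2g_bg_c+\beta^2g_cg_a&\alpha p+\beta p'\\
\beta p+\alpha p'&\beta^2g_bg_c+\alpha^2g_cg_a
\end{pmatrix},
\]
where $p=ag_b+g_ab+g_bc+cg_a$ and $p'=bg_c+g_ca$.

\begin{pro}\label{pro:four}
For $q=4$, the equations \eqref{eq:w} hold with $w=y^3$ and $\tz=(Y^3)_{11}$. With $z_1=abca+bcab+cabc$, we have in $E_\lambda$
\begin{equation}\label{eq:cube}
y^3=z-\lambda_2z_1+\lambda_2(\lambda_2-\lambda_1)y+\lambda_1\lambda_2^2-3\lambda_1^3.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{eq:braid}, $bab-aba=\lambda_2(b-a)$. This gives
\[
ya=by,\qquad aby=abca-\lambda_1cb,
\]
and the same holds after permuting $a,b,c$ cyclically. Summing the three versions of the second identity gives $z_1=y^2+\lambda_2y+\lambda_1\lambda_2$. Also $ab(cay)=(abc)^2-\lambda_1^3$, so $z_1y=z-3\lambda_1^3$. These two equalities imply \eqref{eq:cube}.

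The element $y_d:=y$ is fixed by $g_d$, so its $K$-orbit is a family $(y_i)_{i\in X}$ with $g_i\cdot y_j=y_{i\rhd j}$. The letter $x_i$ does not occur in $y_i$, so $\partial_i(y_i^3)=0$. To apply Lemma \ref{lem:der}, it suffices to show that the four cubes $y_i^3$ are equal.

Each $x_ix_j$ with $i\ne j$ occurs once in $\sum y_i$ and once in \eqref{eq:four}, so $\sum y_i=0$. Adding the last three relations in \eqref{eq:four} gives
\[
y=2\lambda_2-d(a+b+c)-(a+b+c)d,
\]
so $yd=dy$. Together with $ya=by$ and double transitivity, this shows that $y_ix_j=x_{i\rhd j}y_i$ for all $i,j$. Hence $y_iy_j=y_{i\rhd j}y_i$. In other words, $y_iy_j$ takes the same value on the three pairs in each sum of \eqref{eq:four}. In particular $e_{ij}:=y_iy_jy_i$ equals $e_{ji}$. Substituting $y_d=-y_a-y_b-y_c$ once in each product gives
\[
y_d^3=-(e_{ad}+e_{bd}+e_{cd}),\qquad y_ay_cy_d=-(e_{ac}+e_{ab}+e_{bc}).
\]
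So $y_d^3+y_ay_cy_d$ is $K$-invariant. Moreover $g_a\cdot(y_ay_cy_d)=y_ay_by_c=y_ay_cy_d$. Thus $y_d^3$ is fixed by $g_a$ as well as by $g_d$, and the four cubes are equal.

Finally, take $\pi(a)=\pi(b)=u$ and $\pi(c)=\pi(d)=v$ in Lemma \ref{lem:matrices}. Then $\pi(y)=0$ and $(\id\ot\pi)\delta(y)=Y$. Applying $\id\ot\pi$ to the second equation of \eqref{eq:w} gives $Y^3=\tz\,I_2$.
\end{proof}

\subsection{Proof of Main Theorem 1}
Let $\mathcal P_X$ be the set of triples $(\lambda_1,\lambda_2,\lambda_3)\in\ku^3$ such that
\begin{itemize}
\item $\lambda_1=\lambda_2=0$ if $\chi^2\ne\eps$, and $\lambda_1=0$ if $g_0^2=e$;
\item $\lambda_3=0$ if $\chi^\ell\ne\eps$ or $g_z=e$.
\end{itemize}
These are the normalized parameters, with $\lambda_3=\mu$. The algebras of Section \ref{sec:lifting} are the quotients of $T(V)\#\ku G$ by the relations
\begin{align*}
L:\quad&x_i^2=\lambda_1(1-g_i^2),&r_{ij}&=\lambda_2(1-g_ig_j),&\tz&=\lambda_3(1-g_z),\\
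A:\quad&x_i^2=\lambda_1,&r_{ij}&=\lambda_2,&w&=\lambda_3,
\end{align*}
with $w$ and $\tz$ as in Propositions \ref{pro:five} and \ref{pro:four}. For $q=3$, omit $\lambda_3$ and the last column.

\begin{theorem}\label{thm:pointed}
Let $q\in\{3,4,5\}$.
\begin{enumerate}
\item[(a)] Every finite-dimensional pointed Hopf algebra over $\ku G$ with infinitesimal braiding $V$ is isomorphic to $L(\lambda_1,\lambda_2,\lambda_3)$ for a triple in $\mathcal P_X$.
\item[(b)] For every triple in $\mathcal P_X$, the algebra $A$ is an $(L,\B(V)\#\ku G)$-biGalois object, and $L$ is a lifting of $\B(V)$ and a cocycle deformation of $\B(V)\#\ku G$.
\item[(c)] Two triples in $\mathcal P_X$ give isomorphic Hopf algebras if and only if $(\lambda_1,\lambda_2,\lambda_3)=(s^2\lambda_1',s^2\lambda_2',s^\ell\lambda_3')$ for some $s\in\ku^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Propositions \ref{pro:gen} and \ref{pro:all}, part (b) is Proposition \ref{pro:exist}, and part (c) is Proposition \ref{pro:iso}.
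\end{proof}

\begin{rem}\label{rem:pointed}
The elements $z-a_X$ and $z-s_X$ of \cite[Proposition 5.2]{GV} are by definition solutions of \eqref{eq:w}. So our families are theirs, up to a translation of $\lambda_3$. For $q=5$, the printed $s_X$ results from Proposition \ref{pro:five} by moving the $g_i$ to the left and using the quadratic relations. For $q=4$, the entry $(Y^3)_{11}$ replaces the long expansion printed there.

In \cite[Theorems 6.3--6.5]{GV} the criterion for isomorphism is that the triples be proportional. The rescaling $x_i\mapsto sx_i$ shows that the weights in (c) are needed.
\end{rem}

\section{Copointed Hopf algebras over affine racks}\label{sec:copointed}

Let $H=\ku^G$. Here $\lambda\ne0$ occurs only for $q=3$. In that case $E_\lambda$ has the relations $x_i^2=a_i$ and
\begin{equation}\label{eq:three}
x_0x_1+x_1x_2+x_2x_0=0,\qquad x_1x_0+x_2x_1+x_0x_2=0.
\end{equation}

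\begin{lem}\label{lem:clifford}
This algebra is nonzero for every $(a_0,a_1,a_2)\in\ku^3$.
\end{lem}

\begin{proof}
After permuting the indices, either $a_0\ne a_1$ or all $a_i$ are equal. In both cases there is $s\in\ku$ with $(1-s)^3a_0+s^3a_1=a_2$. Consider the four-dimensional Clifford algebra
\[
x_0^2=a_0,\qquad x_1^2=a_1,\qquad x_0x_1+x_1x_0=-(1-s)a_0-sa_1,
\]
and put $x_2=(1-s)x_0+sx_1$. Both left sides in \eqref{eq:three} equal $x_0x_1+x_1x_0+(1-s)a_0+sa_1=0$, and $x_2^2=(1-s)^3a_0+s^3a_1=a_2$.
\end{proof}

\subsection{The rack $\Aff(\F_3,2)$}
Define $\mathfrak A\subset\ku^3$ by
\[
\mathfrak A=\begin{cases}
0&\text{if }g_0^2\ne e,\\
\{\mathbf a:\ a_0+a_1+a_2=0\}&\text{if }g_0^2=e\text{ and }\chi^2=\eps,\\
\ku^3&\text{if }g_0^2=e\text{ and }\chi^2\ne\eps.
\end{cases}
\]
For $\mathbf a\in\mathfrak A$, let $L_{\mathbf a}$ and $A_{\mathbf a}$ be the quotients of $T(V)\#\ku^G$ by \eqref{eq:three} together with
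\[
x_i^2=\sum_{h\in G}\big(a_i-\chi(h)^{-2}a_{h^{-1}\cdot i}\big)\delta_h,
\qquad\text{respectively}\qquad x_i^2=a_i.
\]

\begin{theorem}\label{thm:cop3}
Let $q=3$.
\begin{enumerate}
\item[(a)] Every finite-dimensional copointed Hopf algebra over $\ku^G$ with infinitesimal braiding $V$ is isomorphic to some $L_{\mathbf a}$, $\mathbf a\in\mathfrak A$.
\item[(b)] Each $A_{\mathbf a}$ is an $(L_{\mathbf a},\B(V)\#\ku^G)$-biGalois object, and $L_{\mathbf a}$ is a lifting of $\B(V)$ and a cocycle deformation of $\B(V)\#\ku^G$.
\item[(c)] $L_{\mathbf a}\simeq L_{\mathbf a'}$ if and only if $\mathbf a$ is a nonzero multiple of a permutation of $\mathbf a'$.
\end{enumerate}
\end{theorem}

\subsection{The other five racks}
Let $\mu\in\ku$, with $\mu=0$ unless $g_z=e$. Put
\[
L_\mu=(R\#\ku^G)/\langle z-\mu(1-\chi^{-\ell})\rangle,\qquad
A_\mu=(R\#\ku^G)/\langle z-\mu\rangle.
\]

\begin{theorem}\label{thm:cop}
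Let $q\in\{4,5,7\}$.
\begin{enumerate}
\item[(a)] Every finite-dimensional copointed Hopf algebra over $\ku^G$ with infinitesimal braiding $V$ is isomorphic to some $L_\mu$. If $g_z\ne e$ or $\chi^\ell=\eps$, in particular if $G=K$, it is isomorphic to $L_0=\B(V)\#\ku^G$.
\item[(b)] Each $A_\mu$ is an $(L_\mu,L_0)$-biGalois object, and $L_\mu$ is a lifting of $\B(V)$ and a cocycle deformation of $L_0$.
\item[(c)] If $g_z=e$ and $\chi^\ell\ne\eps$, then $L_\mu\simeq L_1\not\simeq L_0$ for all $\mu\ne0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Main Theorem 2}
Let $q=3$. The coinvariants of $Q$ are its invariants under the action $h\cdot x_i=\chi(h)x_{h\cdot i}$. If $\chi^2=\eps$, they are spanned by $\sum_ix_i^2$ and $\sum_{i\ne j}x_ix_j$. Otherwise they are zero. So $\mathfrak A$ is the set of normalized parameters, and $L_{\mathbf a}$, $A_{\mathbf a}$ are the algebras of Section \ref{sec:lifting}.

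Let $q>3$. Then $\lambda=0$, $w=\tz=z$ and $t=\chi^{-\ell}$, and $\xi=\eps$ means $g_z=e$. So $L_\mu=L(0,\mu)$ and $A_\mu=A(0,\mu)$.

In both theorems, (a) now follows from Propositions \ref{pro:gen} and \ref{pro:all}, (b) from Proposition \ref{pro:exist}, and (c) from Proposition \ref{pro:iso}.\qed

\begin{rem}\label{rem:cop}
The factor $\chi(h)^{-2}$ is absent from \cite[Definition 7.1]{GV}, where $\sum a_i=0$ is always imposed. The two lists agree unless $g_0^2=e$ and $\chi^2\ne\eps$. That case does occur: take $G=\mathbb S_3\times C_3$, with the $g_i$ the transpositions and $\chi$ the product of the sign and a nontrivial character of $C_3$. Then $\mathbf a=(1,1,1)$ gives a lifting with $x_i^2=1-\chi^{-2}$.

For $q=3$ the biGalois object of \cite{GV} has its two sides exchanged. One obtains such an object by applying $\Ss$ to the ideal of $A_{\mathbf a}$. For $q>3$, any top relation is a nonzero multiple of $z$ in $R$, so another choice of it, as in \cite{GV}, only rescales $\mu$.
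\end{rem}

\end{document}
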